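# Entropy stability of smooth solitary waves in the $b$-Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outside the two integrable cases, smooth solitary waves of the $b$-Camassa–Holm equation are known to be orbitally stable for $b>0$ under perturbations that are small in $H^3(\mathbb R)$. We prove orbital and asymptotic stability under perturbations with positive momentum that are small only in relative entropy. The result holds for every wave when $b\ge1$ or $b<-1$. For $b>1$ it requires only smallness of the momentum perturbation in $L^1+L^2$, and the orbital bound extends to peaked perturbations. We also classify the solitary waves with positive momentum on a positive background for every real $b$, and show that all of them are orbitally stable in $H^3(\mathbb R)$.

## 1. Introduction

We study the $b$-Camassa–Holm ($b$-CH) equation
$$m_t+um_x+bmu_x=0,\qquad m=u-u_{xx},\qquad b\in\mathbb R. \tag{1}$$
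It is integrable for $b=2$ (Camassa–Holm) and $b=3$ (Degasperis–Procesi). For general $b$, three conserved integrals are available [6].

On the zero background, peakons with $b>1$ are orbitally stable among solutions with momentum of one sign [2]. Leftons with $b<-1$ are orbitally and asymptotically stable in weighted spaces [11, 21].

On a background $k>0$, the solitary waves $u=\phi(x-ct)$ are smooth, and their momentum $\mu_c=\phi-\phi''$ lies in
$$X_k=\{m:\ m-k\in H^1(\mathbb R),\ m>0\}.$$
In the integrable cases, additional conservation laws give orbital stability in weak norms [4, 15]. Integrability also yields asymptotic stability for $b=2$ [1] and linear asymptotic stability for $b=3$ [7]. In [7] the nonlinear problem is left open because of a loss of derivatives.

For general $b>1$, Lafortune and Pelinovsky [13] reduced orbital stability in $X_k$ to a monotonicity condition, which Long and Liu [16] verified. Li, Liu, Long and Yang [14] treated $0<b\le1$. These results use a conserved integral containing $m_x^2$, so they require $u_0-\phi$ to be small in $H^3$.

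*Our aim is to remove all smallness assumptions on $m_x$, without using integrability.* We measure perturbations by the relative entropy
$$H(m|\mu)=\int_{\mathbb R}\Phi(m|\mu)\,dx,\qquad \Phi(m|\mu)=\frac1{b^2}\int_\mu^m(m-n)\,n^{\frac1b-2}\,dn .$$

**Definition 1.** The wave $\mu_c$ is *entropy stable* if there are $\delta,C>0$ such that every solution with $m_0\in X_k$ and $H(m_0|\mu_c)\le\delta$ has the following two properties.

(a) For all $t\in\mathbb R$,
$$\inf_{\xi\in\mathbb R}H\big(m(t,\cdot+\xi)\,|\,\mu_c\big)\le C\,H(m_0|\mu_c).$$

(b) There are speeds $c_\pm$ with $|c_\pm-c|^2\le CH(m_0|\mu_c)$ and $C^1$ functions $\xi_\pm$ such that, as $t\to\pm\infty$,
$$\dot\xi_\pm(t)\to c_\pm,\qquad \int_{\mathbb R}e^{-|x|}\,\Phi\big(m(t,x+\xi_\pm(t))\,|\,\mu_{c_\pm}(x)\big)\,dx\to0 .$$

The constants $\delta$ and $C$ do not depend on $\|m_0-k\|_{H^1}$, $\sup m_0$ or $\inf m_0$. Set
$$\sigma=\frac{c-k}{bk},\qquad \sigma_*=\begin{cases}2/(1-b),&|b|<1,\\ \infty,& b\ge1\text{ or }b<-1.\end{cases}$$

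**Theorem 1.** *Let $k>0$ and $b\in\mathbb R$.*

*(i) A nonconstant traveling wave $\mu_c\in X_k$ exists if and only if $b\notin\{0,-1\}$ and $1<\sigma<\sigma_*$. It is smooth, unique up to translation, and orbitally stable in the $H^1$ metric of $X_k$.*

*(ii) If $b\ge1$ or $b<-1$, every such wave is entropy stable. If $0<|b|<1$, the wave is entropy stable provided that $\max_x\frac{\phi(x)-k}{c-k}\le\frac1{2-b}$.*

Part (ii) is the main result. For $b>1$ we have $\Phi(m|\mu)\asymp\min\{|m-\mu|^2,|m-\mu|\}$, so it gives stability of the momentum in $L^1+L^2$. In the next statement, $\mathcal M$ denotes the space of finite measures and
$$d(u)=\inf_\xi\|u-\phi(\cdot-\xi)\|_{H^1\cap W^{1,\infty}}.$$

**Corollary 1.** *If $b\ge1$, $m_0\in X_k$ and $\|u_0-\phi\|_{H^2}$ is small, then*
$$\sup_t d(u(t))\le C\|u_0-\phi\|_{H^2}.$$
*If $b>1$ and $m_0$ is a nonnegative measure with $\|m_0-\mu_c\|_{\mathcal M+L^2}$ small, then there is a global weak solution with*
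$$\sup_t d(u(t))\le C\|m_0-\mu_c\|_{\mathcal M+L^2}^{1/2}.$$

**Remark 1.** The second assertion covers $u_0=\phi+\sum_j\alpha_je^{-|x-x_j|}$ with arbitrary positions $x_j$, amplitudes $\alpha_j\ge0$, and $\sum_j\alpha_j$ small. We make no claim about uniqueness of weak solutions.

**Remark 2.** For $b>0$, the stability assertion in (i) is due to [13, 14, 16]. We give one proof for all $b$, and the case $b<0$ is new. For $0<b<1$, the restriction $\sigma<\sigma_*$ must be added to the existence statement in [14].

**Remark 3.** For the KdV equation, stability below the energy space was proved by Merle and Vega [18]. Mizumachi and Tzvetkov [19] derived it from the weighted semigroup theory of Pego and Weinstein [20], and their work is closest to ours in strategy. Relative entropy goes back to Dafermos and DiPerna [5]. Coupling a large-scale estimate to an estimate in a weaker norm follows [12], and the use of a virial identity for a dual problem is due to Martel [17]. The new ingredients are the entropy estimate of Section 4, which absorbs the loss of derivatives, and the positive identity of Section 5.

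Section 2 describes the traveling waves. Section 3 gives their variational characterization and proves (i). Section 4 reduces entropy stability to a spectral criterion, which is verified in Section 5. Section 6 lists open questions.

## 2. Traveling waves

Let $b=0$. A profile then satisfies $(\phi-c)\mu'=0$. Almost everywhere on $\{\phi=c\}$ we have $\mu=c$ and hence $\mu'=0$. Thus $\mu$ is constant.

From now on $b\ne0$. Write $u(t,x)=k[1+bv(kbt,x-kt)]$ and divide $m$ by $k$. Equation (1) becomes
$$m_t+vm_x+bmv_x=0,\qquad v=b^{-1}G*(m-1),\qquad G(x)=\tfrac12e^{-|x|}. \tag{2}$$
The speed $c$ becomes $\sigma$, and $H$ is multiplied by a constant. Equation (2) is invariant under $(t,x)\mapsto(-t,-x)$, so it suffices to consider $t\ge0$.

For $\psi<1$, put $r=1-\psi$. Define $P(\psi)$ and its derivatives $P_1=dP/d\psi$ and $P_2=dP_1/d\psi$ by
$$P(0)=0,\qquad P_1=\frac{r^{-b}-1}{b},\qquad P_2=r^{-b-1}.$$
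Then
$$rP_2=1+bP_1,\qquad rP_1=\psi+(b-1)P. \tag{3}$$

**Lemma 1.** *Equation (2) has a nonconstant wave $\mu_\sigma\in X_1$ of speed $\sigma$ if and only if $b\neq-1$ and $1<\sigma<\sigma_*$. Up to translation, $\mu_\sigma=r^{-b}$ and $v=\sigma\psi$, where $\psi$ is even, $(b+1)\psi>0$, and*
$$\sigma(\psi-\psi'')=P_1,\qquad \psi'^2=\psi^2-2P/\sigma. \tag{4}$$
*The only zero of $\psi'$ is $x=0$, and $|\psi|\asymp e^{-\kappa|x|}$ with $\kappa=\sqrt{1-1/\sigma}$. The profile is smooth in $(x,\sigma)$.*

*Proof.* The profile equation integrates to $(\sigma-v)\mu^{1/b}=\sigma$. If $\sigma=0$, then $v=0$. Otherwise $\psi=v/\sigma$ satisfies $\psi<1$, $\mu=r^{-b}$ and (4). Consider
$$\frac{2P}{\psi^2}=2\int_0^1(1-\theta)P_2(\theta\psi)\,d\theta .$$
At a nonzero extremal value $\psi_*$ this function equals $\sigma$, and it is at most $\sigma$ between $0$ and $\psi_*$.

If $b=-1$, the function is identically $1$, which forces $\psi'\equiv0$. If $b\ne-1$, it is strictly monotone. On the side $(b+1)\psi>0$ it increases from $1$ to $\sigma_*$ with nonzero derivative. Hence $(b+1)\psi_*>0$ and $1<\sigma<\sigma_*$.

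Conversely, each such $\sigma$ gives a unique simple turning point. It determines a homoclinic orbit of the saddle $\psi=0$ with the stated properties. ∎

On the side $(b+1)\psi>0$ we use the notation
$$\Gamma=\psi P_1-P,\qquad E=\frac\Gamma P,\qquad \tau=\frac{E-1}2,\qquad s=\frac\psi r,\qquad p=\frac{\psi^2P_2}{\Gamma},\qquad \mathcal D=\psi\frac d{d\psi}.$$
Here $1+s=1/r>0$. Also $E>1$, because $P_2$ increases with $|\psi|$ and $\Gamma-P=\psi^2\int_0^1(2\theta-1)P_2(\theta\psi)\,d\theta$. From (3) and direct differentiation,
$$p=1+bs+\frac{1+s}E,\qquad E+1=\frac{s\psi}{P}+(b-1)s>(b-1)s, \tag{5}$$
$$\mathcal Ds=s(1+s),\quad \mathcal D\log\Gamma=p,\quad \mathcal D\log p=2+(b+1)s-p,\quad \mathcal DE=E(p-E-1). \tag{6}$$

**Lemma 2.** *If $(b+1)\psi>0$, then $\mathcal DE<(E-1)(E+1+s)$.*

*Proof.* Put $\gamma=(b-1)s$. By (5) and (6),
$$\Psi:=(E-1)(E+1+s)-\mathcal DE=2(E^2-1-s)-\gamma E.$$
Since $E=1+\frac{b+1}3\psi+O(\psi^2)$, we have $\Psi=\frac{b+1}3\psi+O(\psi^2)>0$ for small $|\psi|$. At a first zero of $\Psi$ we would have $\mathcal D\Psi\le0$. However, at any zero,
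$$\frac{\mathcal D\Psi}{E-1}=(4E-\gamma)(E+1+s)-2(1+s)(E+1).$$
This is positive if $\gamma\le0$.

If $\gamma>0$, then $\gamma<E+1$ by (5), so the right side exceeds $3(E^2-1)+s(E-3)$. Moreover, $\Psi=0$ gives $-1<s<E^2-1$. The last expression is affine in $s$ and positive at both endpoints of this interval. Hence $\Psi$ has no zero. ∎

## 3. Variational characterization

For $m\in X_1$, put $\rho=m^{1/b}$, $r=1/\rho$ and $\Phi(m)=\Phi(m|1)$. Equation (2) reads $r_t+vr_x=rv_x$. The functionals
$$A=\frac12\int\frac{r_x^2+(1-r)^2}{r}\,dx,\qquad B=\int\Phi(m)\,dx$$
are combinations of the conserved integrals of [6].

Equation (2) is locally well-posed in $X_1$, and a solution continues as long as $\|m-1\|_{H^1}$ stays bounded [9]. Since $A\ge\int|r_x||1-r|r^{-1}dx$, the value of $A$ bounds $\|\log m\|_\infty$ and then $\|m-1\|_{H^1}$. Solutions are therefore global.

The gradient of the action $\sigma A-B$ with respect to $\rho$ is
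$$K=\sigma\Big(rr_{xx}-\tfrac12r_x^2+\tfrac12(1-r^2)\Big)-q,\qquad q=\int_r^1n^{-b}\,dn .$$

**Lemma 3.** *For smooth solutions of (2),*
$$K_x=-r(1-\partial_x^2)(\sigma r+v)_x,\qquad K_t+vK_x=r^{1-b}(\sigma r+v)_x. \tag{7}$$

*Proof.* We have $r(v_x-v_{xxx})=-r^{-b}r_x=q_x$, which gives the first identity. The operator $\partial_t+v\partial_x$ maps $r$, $r_x$, $r_{xx}$ and $q$ to
$$rv_x,\qquad rv_{xx},\qquad rv_{xxx}+r_xv_{xx}-v_xr_{xx},\qquad -r^{1-b}v_x,$$
respectively. Hence it maps $K$ to $\sigma r^2(v_{xxx}-v_x)+r^{1-b}v_x$, which gives the second identity. ∎

On the solitary wave, $\sigma r+v=\sigma$, so $K=0$. Let $\vartheta$ be a perturbation of $\log\rho$. The linearization of $K$ is $N=r\mathcal L\vartheta$, where
$$\mathcal L=-\sigma\partial_xr\partial_x+\mathcal U,\qquad \mathcal U=\sigma\big(r+r'^2/r-2r''\big)-r^{-b}.$$
The operator $\mathcal L$ is the Hessian of the action in the variable $\log\rho$.

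**Lemma 4.** *We have $\frac d{d\sigma}B(\mu_\sigma)>0$. On $\{q/r\}^\perp$, the form $\langle\mathcal L\vartheta,\vartheta\rangle$ is nonnegative and vanishes only on multiples of $\psi'/r$. It is coercive in $H^1$ on $\{q/r,\psi'/r\}^\perp$.*

*Proof.* We have $\Phi(\mu_\sigma)=P/r$. Taking $y=2P/(\sigma\psi^2)$ as the integration variable gives
$$B(\mu_\sigma)=\int_{1/\sigma}^1\frac{P}{r\tau}\,\frac{dy}{y\sqrt{1-y}} .$$
At fixed $y$, $|\psi|$ increases with $\sigma$. By Lemma 2,
$$\mathcal D\log\frac P{r\tau}=E+1+s-\frac{\mathcal DE}{E-1}>0.$$
This proves the first claim.

The essential spectrum of $\mathcal L$ is $[\sigma-1,\infty)$. Its kernel is spanned by $\psi'/r$, which has one zero. By Sturm's theorem, $\mathcal L$ has exactly one negative eigenvalue.

Differentiating $K=0$ in $\sigma$ shows that $\vartheta_1=\partial_\sigma\log\rho$ satisfies $\mathcal L\vartheta_1=-q/(\sigma r)$. Thus
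$$\langle\mathcal L\vartheta_1,\vartheta_1\rangle=-\sigma^{-1}\tfrac d{d\sigma}B(\mu_\sigma)<0.$$
The space $\{q/r\}^\perp$ is therefore the $\mathcal L$-orthogonal complement of a negative direction. The remaining claims follow as in [10, Section 3]. ∎

*Proof of Theorem 1(i).* The classification was proved in Section 2. For large $C$, Lemma 4 shows that the conserved functional $\sigma A-B+C(B-B(\mu_\sigma))^2$ has a Hessian that is coercive transversally to the translates of $\mu_\sigma$. The Lyapunov argument of [10] gives orbital stability. ∎

## 4. Stability criterion

Fix a wave $\mu$ of speed $\sigma$. Let $\varepsilon=b\mu\vartheta$ be the perturbation of $m$, and let $h=b^{-1}G*\varepsilon$ be that of $v$. The linearized operator in the moving frame is
$$\mathcal A\varepsilon=\sigma r\varepsilon'-b\sigma\psi'\varepsilon-\mu'h-b\mu h'.$$
The eigenvalue problem $\mathcal A\varepsilon=\lambda\varepsilon$ is equivalent to
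$$\lambda\vartheta=r(\zeta/r)',\qquad \zeta=\sigma r\vartheta-h,\qquad h-h''=\mu\vartheta. \tag{8}$$
Linearizing (7) shows that every solution of (8) satisfies
$$N'=r(\zeta'-\zeta'''),\qquad \lambda N=\sigma rN'-r^{1-b}\zeta'. \tag{9}$$

Our criterion is the following.

**(S)** *For $\lambda\in i\mathbb R\setminus\{0\}$, system (8) has no nonzero solution which, together with its derivatives, is $O(e^{-\kappa'|x|})$ for every $\kappa'<\kappa$.*

Fix $a>0$ with $20a<\kappa$ and $\sigma(1-4a)>1$. Let $\mathcal X=\{f:e^{ax}f\in H^{-2}(\mathbb R)\}$.

**Lemma 5.** *Assume (S). The generalized kernel of $\mathcal A$ in $\mathcal X$ is spanned by $\mu'$ and $\partial_\sigma\mu$. Its spectral projection $\Pi$ satisfies $\|e^{t\mathcal A}(1-\Pi)\|\le Ce^{-\alpha t}$ for some $\alpha>0$ and all $t\ge0$.*

*Proof.* The limiting operator $\mathcal A_\infty=\sigma\partial_x-\partial_x(1-\partial_x^2)^{-1}$ acts on $e^{zx}$ with symbol $\lambda(z)=\sigma z-z/(1-z^2)$. We have
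$$\operatorname{Re}\lambda(z)=\operatorname{Re}z\,\Big(\sigma-\frac{1-|z|^2}{|1-z^2|^2}\Big). \tag{10}$$
For $|\operatorname{Re}z|<\kappa$, the bracket is at least $\sigma-(1-(\operatorname{Re}z)^2)^{-1}>0$. In particular, $e^{t\mathcal A_\infty}$ decays exponentially in $\mathcal X$.

Pass to the unknown $\vartheta$ and the coordinate $\tilde x=\int_0^xdx/r$. This is an isomorphism of $\mathcal X$, and it turns the local part of $\mathcal A$ into $\sigma\partial_{\tilde x}$. The nonlocal part has order $-1$. By the resolvent identity, it differs from $-\partial_{\tilde x}(1-\partial_{\tilde x}^2)^{-1}$ by operators of order at most $-1$ containing an exponentially decaying factor. These operators are compact.

We use two facts from [8, IV.2.12 and V.3.7]. A compact perturbation of a generator preserves the essential growth bound. If that bound is negative, the spectrum in $\operatorname{Re}\lambda\ge0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace. It remains to identify these eigenvalues.

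System (8) is a regular third-order ODE whose coefficients converge exponentially. At each end it has a basis of solutions asymptotic to $x^je^{zx}$ with $\lambda(z)=\lambda$ [3, Chapter 3]. By (10), an eigenfunction in $\mathcal X$ with $\operatorname{Re}\lambda\ge0$ involves only roots with $\operatorname{Re}z\le-\kappa$ at $+\infty$, and only roots with $\operatorname{Re}z\ge0$ at $-\infty$.

We need two identities. Since $q'/r=\sigma(\psi'-\psi''')=\mu\psi'/r$, integration by parts gives
$$\int q\,(\zeta/r)'\,dx=0 \tag{11}$$
on the domain of $\mathcal A$. Next, define
$$\mathcal C=\operatorname{Re}\big(N\bar\zeta/r+\zeta''\bar\zeta+\sigma\bar\lambda r\vartheta'\bar\vartheta\big)-\tfrac12(|\zeta|^2+|\zeta'|^2).$$
By (8) and (9),
$$\mathcal C'=\operatorname{Re}\lambda\,\big(\sigma r|\vartheta'|^2+\mathcal U|\vartheta|^2\big). \tag{12}$$

*Case $\operatorname{Re}\lambda>0$.* There is no imaginary root, so the eigenfunction decays at both ends. By (11) and (12), $\vartheta\perp q/r$ and $\langle\mathcal L\vartheta,\vartheta\rangle=0$. Lemma 4 makes $\varepsilon$ a multiple of $\mu'$. This is impossible because $\mathcal A\mu'=0$.

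*Case $\lambda\in i\mathbb R\setminus\{0\}$.* The function $\ell\mapsto\lambda(i\ell)/i$ has positive derivative and is onto $\mathbb R$. So there is exactly one imaginary root $i\ell$, and it is simple. The other roots have $|\operatorname{Re}z|\ge\kappa$.

Let $c_0e^{i\ell x}$ be the oscillatory part of $\vartheta$ at $-\infty$, and put $c_1=\sigma-(1+\ell^2)^{-1}\in(0,\sigma)$. By (12),
$$0=\mathcal C(+\infty)=\mathcal C(-\infty)=|c_0|^2c_1\big(\tfrac12c_1(1-\ell^2)+\sigma\ell^2\big).$$
Hence $c_0=0$, and (S) excludes the eigenvalue.

*Case $\lambda=0$.* Decay at $+\infty$ gives $\zeta=0$, then $N=0$, and finally that $\vartheta$ is a multiple of $\psi'/r$. Also $\mathcal A\partial_\sigma\mu=-\mu'$. If $\mathcal A\varepsilon=\partial_\sigma\mu$ were solvable, (11) would give $\frac d{d\sigma}B(\mu_\sigma)=0$, contrary to Lemma 4. ∎

The next identity has no derivative of $m$ in its source term.

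**Lemma 6.** *Let $m_t+Vm_x+bV_xm=0$ with $m>0$, and let $\mu(t,x)>0$ be $C^1$. Then $S=\Phi(m|\mu)$ satisfies*
$$S_t+(VS)_x=-b^{-2}\mu^{\frac1b-2}(m-\mu)\,\mathcal R,\qquad \mathcal R=\mu_t+V\mu_x+bV_x\mu .$$

*Proof.* Write $S=\mu^{1/b}\Phi(f)$ with $f=m/\mu$. We have
$$f_t+Vf_x=-f\mathcal R/\mu,\qquad (\mu^{1/b})_t+(V\mu^{1/b})_x=b^{-1}\mu^{1/b-1}\mathcal R.$$
The claim follows from $b^{-1}\Phi(f)-f\Phi'(f)=-b^{-2}(f-1)$. ∎

**Proposition 1.** *A solitary wave satisfying (S) is entropy stable.*

*Proof.* Denote its speed by $\sigma_0$, and keep $a$, $\mathcal A$ and $\Pi$ fixed at this speed. For $\sigma$ near $\sigma_0$, the functions $\psi_\sigma$ and $\mu_\sigma-1$, with their derivatives in $x$ and $\sigma$, are $O(e^{-16a|x|})$.

Let $R$ be large, and set
$$\delta_1=e^{-3aR},\qquad \delta_0=H(m_0|\mu_{\sigma_0})^{1/2}.$$
We choose $R$ first and then take $\delta_0$ small. Constants $C$ are independent of $R$ and of the solution. Constants $C_R$ may depend on $R$. Let $\chi(x)=\chi_0(x-R)$ be a smooth cutoff equal to $1$ for $x\le R$ and to $0$ for $x\ge R+1$.

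*Step 1: decomposition.* Write
$$\varepsilon(t,x)=m(t,x+\xi(t))-\mu_{\sigma(t)}(x),\qquad h=b^{-1}G*\varepsilon,\qquad S=\Phi(\mu_\sigma+\varepsilon|\mu_\sigma).$$
We work on a time interval $[0,T]$ on which
$$|\sigma-\sigma_0|+\Big(\int S\,dx\Big)^{1/2}\le\delta_1. \tag{13}$$
Convexity of $\Phi$ gives $|\varepsilon|\le C(S^{1/2}+S)$. The Cauchy–Schwarz inequality then gives
$$h^2+h_x^2\le C(G*|\varepsilon|)^2\le C\,G*S. \tag{14}$$
Since $L^1+L^2\subset H^{-1}$, we also have
$$\|e^{ax}f\|_{H^{-1}}^2\le C\int_{\operatorname{supp}f}e^{2ax}S\,dx\qquad\text{whenever }|f|\le|\varepsilon|. \tag{15}$$
We shall use the elementary identity
$$H(m|\mu_1)=H(m|\mu_2)+H(\mu_2|\mu_1)+\int\big(\Phi'(\mu_2)-\Phi'(\mu_1)\big)(m-\mu_2)\,dx. \tag{16}$$
For nearby waves whose speeds and positions differ by at most $d$, it gives $H(m|\mu_1)\le C(H(m|\mu_2)+d^2)$.

We determine $(\sigma,\xi)$ by the condition $\Pi(\chi\varepsilon)=0$. By (15), $\|\chi\varepsilon_x\|_{\mathcal X}\le Ce^{aR}\delta_1$. Hence the derivatives of $\Pi(\chi\varepsilon)$ in $\sigma$ and $\xi$ are $O(e^{-aR})$-close to the basis $-\partial_\sigma\mu,\ \mu'$ of the range of $\Pi$.

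The inverse function theorem gives initial parameters with
$$|\sigma(0)-\sigma_0|+|\xi(0)|+\Big(\int S(0)\,dx\Big)^{1/2}\le C_R\delta_0.$$
They continue as $C^1$ functions of time as long as (13) holds.

Define
$$\varpi(x)=\begin{cases}e^{2ax},&x\le0,\\ e^{4ax},&0\le x\le R,\\ e^{4a(2R-x)},&x\ge R,\end{cases}\qquad D=\int\varpi S\,dx,\qquad \nu=|\dot\sigma|+|\dot\xi-\sigma| .$$
We have $\varpi(x)\le e^{4a|x-x'|}\varpi(x')$, $\varpi\ge e^{-4a|x|}$ and $D\le e^{-2aR}$. By (14),
$$G*|\varepsilon|\le C\min\{\delta_1,\ \varpi^{-1/2}D^{1/2}\}. \tag{17}$$

*Step 2: an estimate in a weak norm.* Let $Z=(\dot\xi-\sigma)\mu_\sigma'-\dot\sigma\partial_\sigma\mu_\sigma$, and let $\mathcal A_\sigma$ be the linearized operator at speed $\sigma$. Then
$$\varepsilon_t=\mathcal A_\sigma\varepsilon+Z+(\dot\xi-\sigma-h)\varepsilon_x-bh_x\varepsilon=\mathcal A\varepsilon+Z+(f_1\varepsilon)_x+f_2\varepsilon+f_3,$$
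where $|f_1|+|f_2|\le C(\delta_1+\nu)$ and $|f_3|\le C\delta_1e^{-16a|x|}G*|\varepsilon|$. Therefore
$$(\chi\varepsilon)_t=\mathcal A(\chi\varepsilon)+\chi Z+F,\qquad F=[\chi,\mathcal A]\varepsilon+\chi\big((f_1\varepsilon)_x+f_2\varepsilon+f_3\big). \tag{18}$$

The local part of the commutator is $-\sigma_0r\chi'\varepsilon$. By (15), its norm in $\mathcal X$ is at most $Ce^{-aR}D^{1/2}$. The nonlocal part has kernel bounded by
$$C|\chi(x)-\chi(x')|e^{-|x-x'|}\le Ce^{-|x-R|}e^{-|x'-R|}.$$
By (17) at $x=R$, its norm obeys the same bound.

Since $e^{2ax}\le C\varpi$ on the support of $\chi$, (15) and (17) now give
$$\|F\|_{\mathcal X}\le C(e^{-aR}+\nu)D^{1/2}.$$
Applying $\Pi$ to (18) gives $\Pi(\chi Z)=-\Pi F$, so $\nu\le C\|F\|_{\mathcal X}$. As $D$ is small, we obtain
$$\nu+\|F\|_{\mathcal X}\le Ce^{-aR}D^{1/2}. \tag{19}$$
Duhamel's formula, Lemma 5 and Young's inequality in time give
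$$\int_0^T\|\chi\varepsilon\|_{\mathcal X}^2\,dt\le C_R\delta_0^2+Ce^{-2aR}\int_0^TD\,dt.$$

Set $J_0=\int e^{-8a|x|}h^2dx$ and $J=\int e^{-8a|x|}(h^2+h_x^2)\,dx$. Split $\varepsilon=\chi\varepsilon+(1-\chi)\varepsilon$ and treat the second part as in (14). This gives
$$J_0\le C\|\chi\varepsilon\|_{\mathcal X}^2+C\int_R^\infty e^{-8ax}S\,dx\le C\|\chi\varepsilon\|_{\mathcal X}^2+Ce^{-4aR}D.$$
Testing $b(h-h_{xx})=\varepsilon$ against $h\operatorname{sech}(8ax)$ gives
$$J\le C\big(J_0+(J_0D)^{1/2}+\delta_1D\big)\le C(e^{aR}J_0+e^{-aR}D).$$
Combining these bounds,
$$\int_0^T(J+\nu^2)\,dt\le C_R\delta_0^2+Ce^{-aR}\int_0^TD\,dt. \tag{20}$$

*Step 3: transport of entropy.* Apply Lemma 6 in the moving frame. There
$$V=-\sigma r+h+\sigma-\dot\xi,\qquad \mathcal R=b\mu_\sigma h_x+\mu_\sigma'h-Z,\qquad r=1-\psi_\sigma.$$
Since $b^{-1}\varepsilon h_x=\frac12(h^2-h_x^2)_x$, we get
$$S_t+\Big(VS+\tfrac12(h^2-h_x^2)\Big)_x=O\Big(e^{-16a|x|}|\varepsilon|\,(|h|+|h_x|+\nu)\Big). \tag{21}$$
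The weight $\Omega(x)=\int_{-\infty}^x\varpi$ satisfies $\Omega\le C\min\{e^{4a|x|},e^{4aR}\}$. Multiplying (21) by $\Omega$ and dropping the negative term containing $h_x^2$ gives
$$\frac d{dt}\int\Omega S\le-\sigma_0\int\varpi rS+\frac12\int\varpi h^2+CD^{1/2}(J^{1/2}+\nu)+Ce^{-2aR}D. \tag{22}$$

To estimate $h^2$, take a small $\theta>0$. Write $\varepsilon/b=n_1+n_2$, where $n_1$ is the restriction to $\{|\varepsilon|\le\theta\}$. Taylor's formula and convexity give
$$n_1^2\le2\big(r+C\theta+Ce^{-16a|x|}\big)S,\qquad |n_2|\le C_\theta S.$$
Because $\int G=1$, Jensen's inequality yields
$$h^2\le(1+\theta)\,G*n_1^2+C_\theta\delta_1^2\,G*S.$$
We have $G*\varpi\le\varpi/(1-4a)$. Since $20a<1$, we also have, for $L>0$,
$$\int_{|x|>L}\varpi(x)G(x-x')e^{-16a|x'|}dx\le Ce^{-16aL}\varpi(x').$$
Use these bounds on $|x|>L$, and use $J$ on $|x|\le L$. The result is
$$\frac12\int\varpi h^2\le\frac1{1-4a}\int\varpi rS+\big(C\theta+Ce^{-16aL}+C_\theta\delta_1^2\big)D+C_LJ .$$

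Recall that $\sigma_0(1-4a)>1$ and that $r$ is bounded below. Choose $\theta$ small and $L$ large, both independent of $R$. For large $R$, (22) becomes
$$\frac d{dt}\int\Omega S\le-c_2D+C(J+\nu^2), \tag{23}$$
where $c_2>0$ is independent of $R$.

*Step 4: orbital stability.* Integrate (23), insert (20), and fix $R$ large. Then
$$\int_0^TD\,dt\le C_R\delta_0^2. \tag{24}$$
By (17), (19) and (21),
$$\Big|\frac d{dt}\int S\,dx\Big|+\Big|\frac d{dt}\int S\operatorname{sech}x\,dx\Big|\le CD. \tag{25}$$
Hence $\int S\le C_R\delta_0^2$ on $[0,T]$.

Conservation of $B$, together with (16) for $\mu_1=1$, gives
$$B(m_0)=B(\mu_{\sigma(t)})+\int\Phi'(\mu_{\sigma(t)})\,\varepsilon\,dx+\int S\,dx. \tag{26}$$
The last two terms are bounded by $C_R\delta_0$. Comparing with $t=0$ and using Lemma 4, we find $|\sigma(t)-\sigma_0|\le C_R\delta_0$.

For small $\delta_0$ these bounds strictly improve (13), so they hold for all $t\ge0$. Property (a) follows from (16).

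*Step 5: convergence.* By (24) and (25), the function $\int S\operatorname{sech}x\,dx$ and its derivative are integrable in time. It therefore tends to zero. Since $\int S$ is bounded, it follows that $D\to0$ and $\int\Phi'(\mu_\sigma)\varepsilon\to0$.

By (25), $\int S$ converges. Then (26) and Lemma 4 show that $\sigma(t)$ has a limit $\sigma_+$, and (19) gives $\dot\xi\to\sigma_+$. The pointwise form of (16) lets us replace $\mu_{\sigma(t)}$ by $\mu_{\sigma_+}$ in the local entropy. This proves (b). ∎

## 5. Verification of the stability criterion

Along the wave, define
$$w=-\frac{\psi'}\psi,\qquad y=\frac{2P}{\sigma\psi^2},\qquad \omega=\frac r{|\psi|\Gamma}.$$
Any function $f$ of $\psi$ satisfies $f'=-w\mathcal Df$. From (4) and (6),
$$w^2=1-y,\qquad w'=y\tau,\qquad y'=-2wy\tau,\qquad \omega'=w(1+s+p)\,\omega. \tag{27}$$

**Lemma 7.** *Let $g$ and $M$ be smooth real functions with $M'=\psi(g-g'')$. Put*
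$$\eta=M/\Gamma,\qquad W=\psi'g'-\psi''g,\qquad U=(1-\tfrac y2)\psi g+w(\psi g'+M).$$
*Then*
$$\frac{2r}{|\psi|}\,\eta'W=\mathcal F'+\omega\Big[\frac{4\tau}yU'^2+(p-1-s)W^2+\beta U^2\Big], \tag{28}$$
*where $\beta>0$ depends only on the wave, and*
$$\mathcal F=\omega\,\frac{W^2-4\tau^2U^2}{w}-\frac{2\omega pw}{y}\,U^2$$
*is smooth on $\mathbb R$.*

*Proof.* We have $(\psi g'+M)'=\psi'g'+\psi g$ and $\psi''=\psi(w^2-w')$. These give $w'U-wU'=\frac y2W$, that is,
$$W=2\tau U-\frac{2w}yU'. \tag{29}$$
In particular, $\mathcal F$ is smooth at $x=0$.

Next, (4) and $M'=\Gamma\eta'+\psi P_2\psi'\eta$ give
$$W+U=\frac\Gamma{\sigma\psi}(g-\sigma\psi'\eta),\qquad W'=w\Gamma\eta'+\frac{\psi'P_2}\sigma(g-\sigma\psi'\eta).$$
Thus $w\Gamma\eta'=W'+wp(W+U)$. For $x\ne0$, multiply this by $2\omega W/w$ and use (27):
$$\frac{2r}{|\psi|}\eta'W=\Big(\frac{\omega W^2}w\Big)'+\omega(p-1-s)W^2+\frac{\omega w'}{w^2}W^2+2\omega pWU.$$

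We substitute (29) in the last two terms. By (5), (6) and (27),
$$\frac{\omega w'}{w^2}W^2=\frac{4\omega\tau}yU'^2-\Big(\frac{4\omega\tau^2U^2}w\Big)'+4\omega\tau\big[\tau(1+s+p)-\mathcal DE\big]U^2,$$
$$2\omega pWU=-\Big(\frac{2\omega pwU^2}y\Big)'+\omega p\Big[6\tau+\frac{2w^2}y\Big(p+2\tau+\frac{1+s}E\Big)\Big]U^2 .$$
This proves (28) with
$$\beta=2\tau\beta_1+\frac{2pw^2}y\Big(p+2\tau+\frac{1+s}E\Big),\qquad \beta_1=(2-E)p+(E-1)(1+s)+2E(E+1).$$

It remains to show $\beta_1>0$. This is clear if $E\le2$. If $E>2$, Lemma 2 and (6) give $p<2E+2+s$, and hence $\beta_1>5E+3+s>0$. ∎

**Lemma 8.** *If $p\ge1+s$ along the wave, then (S) holds.*

*Proof.* Let $\lambda\in i\mathbb R\setminus\{0\}$, and take a solution of (8) with the decay stated in (S). Put
$$g=\zeta',\qquad Y=\sigma(g-g'')-P_2g,\qquad W=\psi'g'-\psi''g.$$
By (9) and (4),
$$N'=r(g-g''),\qquad \lambda N=r^2Y,\qquad \sigma W'=-\psi'Y.$$
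It follows that
$$(r^2Y)'=\lambda r(g-g''),\qquad (rY+\sigma W)'=\lambda(g-g'').$$
Therefore $M=\lambda^{-1}(r\psi Y+\sigma W)$ satisfies
$$M'=\psi(g-g''),\qquad \sigma\Big(\frac{rW}\psi\Big)'=-\lambda\frac{\psi'M}{\psi^2}. \tag{30}$$

Choose $\kappa'\in(\kappa/2,\kappa)$. The functions $M$, $W$, $U$ and their derivatives are $O(|\psi|e^{-\kappa'|x|})$. Also $\Gamma\asymp\psi^2$, $\omega\asymp|\psi|^{-3}$, and $w\to\pm\kappa$ as $x\to\pm\infty$. All integrands and boundary terms below are therefore $O(e^{(\kappa-2\kappa')|x|})$.

Multiply the second equation of (30) by $\bar\eta=\bar M/\Gamma$. The right side becomes purely imaginary. Since $\psi$ has one sign, integration by parts gives
$$\operatorname{Re}\int\frac r{|\psi|}\,\bar\eta'W\,dx=0.$$
Apply Lemma 7 to the real and imaginary parts of $(g,M)$ and add:
$$\int\omega\Big[\frac{4\tau}y|U'|^2+(p-1-s)|W|^2+\beta|U|^2\Big]dx=0.$$
Hence $U=0$. Then (29) gives $W=0$, and (30) gives $M=0$ and $g=g''$. Decay forces $g=0$ and $\zeta=0$. Finally, (8) gives $\vartheta=0$. ∎

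*Proof of Theorem 1(ii).* By Proposition 1 and Lemma 8, it suffices to check that
$$p-1-s=(b-1)s+\frac{1+s}E\ge0.$$
If $b\ge1$, then $s>0$. If $b<-1$, then $s<0$. In both cases $(b-1)s\ge0$, so the inequality holds.

Let $|b|<1$, so that $s>0$. The function $f=E-1-s$ vanishes at $\psi=0$ and satisfies
$$\mathcal Df=(b-2)sE-f(f+2).$$
Thus $\mathcal Df<0$ wherever $f>0$, and so $E\le1+s$. Consequently $p-1-s\ge1-(1-b)s$. This is nonnegative when $\psi=(\phi-k)/(c-k)\le1/(2-b)$. ∎

*Proof of Corollary 1.* The bound $|m-\mu|\le C(\Phi(m|\mu)^{1/2}+\Phi(m|\mu))$ and Young's inequality give
$$\|u-\phi\|_{H^1\cap W^{1,\infty}}\le CH(m|\mu)^{1/2}\qquad\text{when }H(m|\mu)\le1.$$
For $b\ge1$ we also have $\Phi(m|\mu)\le C(m-\mu)^2$. The first assertion follows.

For the second, let $m_0^n\in X_k$ be Gaussian mollifications of $m_0$. Since $b>1$,
$$\limsup_nH(m_0^n|\mu_c)\le C\|m_0-\mu_c\|_{\mathcal M+L^2}.$$
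By Theorem 1, the solutions $u^n$ satisfy the required bound up to an error that tends to zero. By Proposition 1 and its proof, their shifts are bounded at each fixed time, and $u^n_{xx}(t)$ is bounded in $L^1_{\rm loc}$. The equation
$$u_t+uu_x+\partial_xG*\Big(\frac b2u^2+\frac{3-b}2u_x^2\Big)=0$$
bounds $u^n_t$ in $L^\infty$.

A subsequence therefore converges locally uniformly, with $u^n_x(t)\to u_x(t)$ in $L^2_{\rm loc}$ for every $t$. By dominated convergence, the limit is a weak solution. The bound passes to the limit by weak lower semicontinuity. ∎

## 6. Conclusion

For $b\ge1$ and $b<-1$, every smooth solitary wave with positive momentum on a positive background is orbitally and asymptotically stable under perturbations of small relative entropy. The stability estimates never use the size of the conserved integral $A$ along the perturbed solution. In $H^3$, orbital stability holds for every $b$ for which such waves exist.

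Two questions remain open. For $0<|b|<1$, we have verified (S) only up to the amplitude $1/(2-b)$. By Proposition 1, the larger waves require only this spectral statement. In addition, the convergence in Definition 1 is local around the wave, and we have not described the radiation left behind it.

## References

1. R. M. Chen, Y. Lan, Y. Liu, Z. Wang, *Asymptotic stability of smooth solitons and multi-solitons for the Camassa–Holm equation*, arXiv:2601.17793.
2. Y. Chen, Z. Qiao, *Orbital stability of peakons for the $b$-family of equations*, arXiv:2612.21373.
3. E. A. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw–Hill, 1955.
4. A. Constantin, W. Strauss, *Stability of the Camassa–Holm solitons*, J. Nonlinear Sci. 12 (2002).
5. C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. 70 (1979); R. J. DiPerna, *Uniqueness of solutions to hyperbolic conservation laws*, Indiana Univ. Math. J. 28 (1979).
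6. A. Degasperis, D. D. Holm, A. N. W. Hone, *Integrable and non-integrable equations with peakons*, in Nonlinear Physics: Theory and Experiment II, World Scientific, 2003.
7. S. Deng, M. A. Johnson, S. Lafortune, *Linear asymptotic stability of the smooth 1-solitons for the Degasperis–Procesi equation*, arXiv:2604.03060.
8. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
9. J. Escher, Z. Yin, *Well-posedness, blow-up phenomena, and global solutions for the $b$-equation*, J. Reine Angew. Math. 624 (2008).
10. M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry, I*, J. Funct. Anal. 74 (1987).
11. A. N. W. Hone, S. Lafortune, *Stability of stationary solutions for nonintegrable peakon equations*, Physica D 269 (2014).
12. M. Kowalczyk, Y. Martel, C. Muñoz, *Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes*, J. Eur. Math. Soc. 24 (2022).
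13. S. Lafortune, D. E. Pelinovsky, *Stability of smooth solitary waves in the $b$-Camassa–Holm equation*, arXiv:2201.08094.
14. J. Li, C. Liu, T. Long, J. Yang, *The stability of smooth solitary waves for the $b$-family of Camassa–Holm equations*, arXiv:2311.15634.
15. J. Li, Y. Liu, Q. Wu, *Orbital stability of smooth solitary waves for the Degasperis–Procesi equation*, Proc. Amer. Math. Soc. 151 (2023).
16. T. Long, C. Liu, *Orbital stability of smooth solitary waves for the $b$-family of Camassa–Holm equations*, arXiv:2210.00172.
17. Y. Martel, *Linear problems related to asymptotic stability of solitons of the generalized KdV equations*, SIAM J. Math. Anal. 38 (2006).
18. F. Merle, L. Vega, *$L^2$ stability of solitons for KdV equation*, Int. Math. Res. Not. (2003).
19. T. Mizumachi, N. Tzvetkov, *$L^2$-stability of solitary waves for the KdV equation via Pego and Weinstein's method*, arXiv:1403.5321.
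20. R. L. Pego, M. I. Weinstein, *Asymptotic stability of solitary waves*, Comm. Math. Phys. 164 (1994).
21. J. Wu, Y. Liu, Z. Wang, *Asymptotic stability of solitary waves for the $b$-family of equations*, arXiv:2512.01225.
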